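\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BCS}{\mathsf{BCS}}
\newcommand{\SM}{\mathsf{Shuff}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\IF}{\mathit{IF}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\bigOS}[1]{\mathcal{O}^*(#1)}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\problembox}[3]{%
  \par\medskip\noindent
  \fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{%
    #1\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\title{Bounded Context Switching without Subset Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

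\begin{document}
\maketitle

\begin{abstract}
Bounded context switching ($\BCS$) asks whether a shared memory concurrent program can reach an error while changing the running thread at most $\cs$ times.
Chini, Kolberg, Krebs, Meyer, and Saivasan solved the problem in time $\bigOS{m^{\cs}\cdot 2^{\cs}}$, where $m$ is the size of the memory.
Their proof reduces $\BCS$ to shuffle membership and then applies fast subset convolution.

We give a short proof that needs neither step.
The algorithm is one shortest path computation, and the factor $2^{\cs}$ comes from counting the proper $3$-colorings of a path.
The polynomial factor is smaller than before, and the argument also covers recursive threads.

For finite-state threads, a refinement of the construction removes the factor $2^{\cs}$ and solves $\BCS$ in time $\bigOS{m^{\cs}}$.
\end{abstract}

\section{Introduction}
\label{Section:Introduction}

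Threads that share a memory can interleave in far too many ways for a verification tool to inspect them all.
Tools that search for bugs therefore restrict the schedules they consider.
A successful restriction, due to Qadeer and Rehof~\cite{QR05}, bounds the number of context switches, the moments at which the processor passes from one thread to another.
Experiments indicate that a small bound already exposes many errors~\cite{MQ07}.
The resulting decision problem $\BCS$ is $\mathsf{NP}$-complete~\cite{EGP14}, which raises the question of how its cost depends on the individual parameters of an instance.

Chini, Kolberg, Krebs, Meyer, and Saivasan~\cite{CKKMS17} studied this question.
Consider $t$ threads with at most $b$ states each, a memory with $m$ states, and a budget of $\cs$ context switches.
Let $k=\cs+1$.
Their main upper bound (Theorem~2 of the arXiv version) states that $\BCS$ can be solved in time
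\begin{equation}\label{Equation:Known}
  \mathcal{O}\bigl(m^{\cs+1}\cdot 2^{k}\cdot t\cdot k\cdot(b^2+k\cdot\bc(k))+t\cdot m^3\cdot b^3\bigr),
\end{equation}
where $\bc(k)$ is the cost of multiplying $k$-bit integers.
They also point out that the bound $\bigOS{m^{\cs}2^{\cs}}$ extends to richer thread models, such as pushdown automata.

Their algorithm tries all sequences of memory states that could occur at the context switches.
For each sequence, it has to distribute the $k$ contexts among the threads, a problem called shuffle membership ($\SM$).
The obvious dynamic program adds the threads one at a time.
In each step, a context belongs to an earlier thread, to the current one, or to a later one, so there are $3^k$ cases.
To get down to $2^k$, they invoke fast subset convolution~\cite{BHKK07}, which relies on M\"obius inversion over the integers.

Our contribution is the observation that the obvious dynamic program is fast enough once it stops distinguishing neighboring contexts of the same kind.
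Such contexts can be merged, and the memory state between them can be forgotten.
What remains is a path with at most $k$ positions, colored with three colors so that neighbors differ.
After the first position, each further one offers two colors and $m$ memory states.
Hence there are only $\bigO{(2m)^{\cs}}$ cases in total.
We turn them into the edges of a graph and search for a shortest path.
The complete proof is in Section~\ref{Section:Global}.
It consists of one lemma and this count.

Section~\ref{Section:Finite} contains two additions on which the main proof does not depend.
For finite-state threads, we can add one context at a time.
This leaves essentially two colors, and the factor $2^{\cs}$ disappears.
We also solve $\SM$ itself without convolution.
The table below compares the bounds.
Its first two rows omit the common preprocessing term $t\cdot m^3\cdot b^3$.

\begin{center}
\small
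\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|ll|}
\hline
Problem & Bound in~\cite{CKKMS17} & Bound here & \\
\hline\hline
$\BCS$ & $\bigO{m^{\cs+1}2^{k}\,tk\,(b^2+k\,\bc(k))}$ & $\bigO{m^{\cs}2^{\cs}\,tkb^2}$ & Thm.~\ref{Theorem:Main}\\
 & & $\bigO{m^{\cs}\,tk^2b^2}$ & Thm.~\ref{Theorem:Finite}\\
\hline
$\BCS$, general threads & $\bigOS{m^{\cs}2^{\cs}}$ & $\bigOS{m^{\cs}2^{\cs}}$ & Thm.~\ref{Theorem:Main}\\
\hline
$\SM$ & $\bigO{2^{k}\,tk\,(b^2+k\,\bc(k))}$ & $\bigO{2^{k}\,tkb^2}$ & Prop.~\ref{Proposition:Shuffle}\\
\hline
\end{tabular}
\end{center}

Several of our ingredients are known.
Describing a thread by a sequence of pairs of memory states, and merging consecutive pairs, goes back to the transition traces of Brookes~\cite{Brookes96}.
Lal and Reps~\cite{LR08} simulate the threads one after the other against guessed memory states.
The linear interfaces of La Torre, Madhusudan, and Parlato~\cite{LMP10} describe a whole block of threads under round robin, and Bouajjani, Emmi, and Parlato~\cite{BEP11} compose bounded interfaces under more liberal schedules.

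The closest earlier work is~\cite{CKKMS17} itself.
We take from it the model, the interface languages, and the automata that recognize them.
Moreover, its algorithm for a different parameter, the scheduling dimension, shuffles and summarizes interface sequences, and each edge of our graph is an instance of that operation.
What we add is the count via colorings, together with edge weights that keep track of the merged context switches.
To our knowledge, neither this proof nor the bound $\bigOS{m^{\cs}}$ has appeared before.
Subset convolution could also be replaced by inclusion--exclusion~\cite{BHK09}, but that keeps both the detour through $\SM$ and the cancellation of large integers.
No result of these papers is assumed in our proofs.

\section{Preliminaries}
\label{Section:Prelim}

We recall the problem in the formulation of~\cite{CKKMS17} and fix the cost model.

\paragraph*{Bounded Context Switching.}
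A \emph{shared memory concurrent program} $S=(\Sigma,M,(A_i)_{i\in[1..t]})$ consists of non-deterministic finite automata (NFAs).
The \emph{memory} $M$ has alphabet $\Sigma$, state set $Q$, initial state $q_0$, and final state $q_f$.
The \emph{thread} $A_i$ has alphabet $\Sigma\times\{i\}$, state set $P_i$, initial state $p^0_i$, and final state $p^f_i$.
We set $m=|Q|$ and $b=\max_i|P_i|$.
The memory reads a letter $(a,i)$ as $a$.
With this convention, $L(M(q,q'))$ is the set of words that can lead $M$ from $q$ to $q'$.

A thread either runs to its final state or does not take part at all.
Accordingly, let $L_0=\{\varepsilon\}$, and let $L_i$ be the set of all interleavings of a word from $L_{i-1}$ with a word from $L(A_i)\cup\{\varepsilon\}$.
The language of the program is $L(S)=L_t\cap L(M(q_0,q_f))$.

A \emph{context} of a word $u$ is a maximal non-empty infix whose letters all belong to one thread.
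We write $\|u\|$ for the number of contexts, so that $\|uv\|\le\|u\|+\|v\|$.
The word $u$ has at most $\cs$ \emph{context switches} if $\|u\|\le \cs+1$.

\problembox{\emph{Bounded Context Switching} ($\BCS$)}
{A program $S=(\Sigma,M,(A_i)_{i\in[1..t]})$ and a number $\cs\in\mathbb{N}$.}
{Is there a word $u\in L(S)$ with $\|u\|\le k$, where $k=\cs+1$?}

If $q_0=q_f$, the empty word is a solution.
From now on we assume $q_0\ne q_f$.
Then $m\ge2$, and all words in $L(S)$ are non-empty.

\paragraph*{Interface Sequences.}
An \emph{interface sequence} is a word $\sigma=(s_1,s_1')\dots(s_n,s_n')$ over $Q\times Q$.
A \emph{filling} of $\sigma$ is a tuple $(v_1,\dots,v_n)$ with $v_j\in L(M(s_j,s_j'))$ for all $j$.
Its \emph{word} is $v_1\dots v_n$, and its \emph{cost} is $\|v_1\|+\dots+\|v_n\|$.
The \emph{interface language} $\IF(A_i)$ contains the sequences that have a filling whose word is in $L(A_i)$.
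To \emph{summarize} an infix of the form $(r_x,r_{x+1})(r_{x+1},r_{x+2})\dots(r_{y-1},r_y)$ means to replace it by the single pair $(r_x,r_y)$.

\paragraph*{Running Times.}
The notation $\mathcal{O}^*$ hides factors polynomial in the input size and in $k$.
We use a random access machine with unit-cost table access.
Like~\eqref{Equation:Known}, our explicit bounds do not charge for the size of $\Sigma$.
If $\Sigma$ is unbounded, matching the transition labels of the threads with those of the memory adds $\bigO{t\cdot m^2\cdot b^2\cdot|\Sigma|}$ once.

\section{Global Parameterization}
\label{Section:Global}

We prove the following upper bound.
It implies~\eqref{Equation:Known} as well as the extension to general threads.

\begin{theorem}\label{Theorem:Main}
$\BCS$ can be solved in time $\bigO{(2m)^{\cs}\cdot t\cdot k\cdot b^2+t\cdot m^3\cdot b^3}$.
It can be solved in time $\bigOS{(2m)^{\cs}}$ for every thread model in which non-emptiness of the intersection with the language of a given NFA is decidable in polynomial time.
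\end{theorem}

\paragraph*{Upper Bound.}
The idea is to look at a computation from the perspective of one thread $A_i$.
Each part of the computation is \emph{old} if it is performed by the threads before $A_i$, \emph{new} if it is performed by $A_i$, and a \emph{gap} if it is left to the threads after $A_i$.

Formally, a \emph{sketch} $\pi$ is an interface sequence $(r_0,r_1)(r_1,r_2)\dots(r_{\ell-1},r_\ell)$ with $r_0=q_0$, $r_\ell=q_f$, and $1\le\ell\le k$, in which each pair has one of the colors $\old$, $\new$, $\gap$ and \emph{neighboring pairs have different colors}.
A \emph{block} of $\pi$ is a maximal non-empty infix without gaps.
We write $\old(\pi)$ and $\new(\pi)$ for the subsequences of the old and of the new pairs.
The sequence $\join(\pi)$ is obtained by summarizing every block and deleting the gaps.
For example,
\[
  \pi=\underbrace{(r_0,r_1)}_{\old}\underbrace{(r_1,r_2)}_{\new}\underbrace{(r_2,r_3)}_{\old}\underbrace{(r_3,r_4)}_{\gap}\underbrace{(r_4,r_5)}_{\new}
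  \qquad\text{has}\qquad
  \begin{aligned}
    \old(\pi)&=(r_0,r_1)(r_2,r_3),\\
    \new(\pi)&=(r_1,r_2)(r_4,r_5),\\
    \join(\pi)&=(r_0,r_3)(r_4,r_5).
  \end{aligned}
\]

The algorithm works on a layered graph $G$.
Its nodes are pairs $(i,\sigma)$, where $i\in[0..t]$ and $\sigma$ is $\old(\pi)$ or $\join(\pi)$ for some sketch $\pi$.
For each $i\in[1..t]$ and each sketch $\pi$ with $\new(\pi)\in\IF(A_i)\cup\{\varepsilon\}$, there is an edge
\[
  (i-1,\old(\pi))\longrightarrow(i,\join(\pi))\qquad\text{of weight }|\new(\pi)|,
\]
the number of new pairs.

\begin{lemma}\label{Lemma:Path}
There is a word $u\in L(S)$ with $\|u\|\le k$ if and only if $G$ has a path of weight at most $k$ from $(0,\varepsilon)$ to $(t,(q_0,q_f))$.
\end{lemma}

\begin{proof}
Let $u\in L(S)$ have the contexts $u_1,\dots,u_n$ with $n\le k$.
Choose states $q_0=r_0,r_1,\dots,r_n=q_f$ with $u_j\in L(M(r_{j-1},r_j))$.
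In the sequence $\rho=(r_0,r_1)\dots(r_{n-1},r_n)$, we let the $j$-th pair belong to the thread of $u_j$.
For $i\in[0..t]$, obtain $\sigma_i$ from $\rho$ by summarizing each maximal infix that belongs to threads in $[1..i]$ and deleting all other pairs.
Then $\sigma_0=\varepsilon$ and $\sigma_t=(q_0,q_f)$.

For $i\in[1..t]$, color a pair of $\rho$ with $\old$, $\new$, or $\gap$ according to whether its thread is smaller than, equal to, or larger than $i$.
Summarizing each maximal infix of one color yields a sketch $\pi$ with $\old(\pi)=\sigma_{i-1}$ and $\join(\pi)=\sigma_i$.
No two new pairs get merged, because neighboring contexts belong to different threads.
So the contexts of $A_i$ form a filling of $\new(\pi)$, and $\new(\pi)\in\IF(A_i)\cup\{\varepsilon\}$.
Hence $G$ has an edge from $(i-1,\sigma_{i-1})$ to $(i,\sigma_i)$ whose weight is the number of contexts of $A_i$.
These edges form a path of weight $n\le k$.

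For the converse, we show by induction on $i$:
\emph{If a path of weight $d$ leads from $(0,\varepsilon)$ to $(i,\sigma)$, then $\sigma$ has a filling of cost at most $d$ whose word is in $L_i$.}
For $i=0$, take the empty filling.
For $i>0$, let $\pi$ be the sketch of the last edge.
By induction, $\old(\pi)$ has a filling of cost at most $d-|\new(\pi)|$ whose word is in $L_{i-1}$.
By the definition of the edge, $\new(\pi)$ has a filling whose word is in $L(A_i)\cup\{\varepsilon\}$.
The latter uses only one thread and thus costs at most $|\new(\pi)|$.
Together, the two fillings assign a word to each old and each new pair of $\pi$.
Concatenate these words within each block.
Since each pair of a block starts in the state in which its predecessor ends, we obtain a filling of $\join(\pi)=\sigma$.
Its word is an interleaving of the two words above and so lies in $L_i$.
Its cost is at most $d$, as concatenation does not increase the number of contexts.

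For the node $(t,(q_0,q_f))$, the filling is a single word $u\in L_t\cap L(M(q_0,q_f))$ with $\|u\|\le d\le k$.
\end{proof}

It remains to bound the time for building and searching $G$.

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
A sketch of length $\ell$ has $\ell-1$ inner states, three choices for the first color, and two choices for each further color.
The number of sketches is therefore
\[
  N=\sum_{\ell=1}^{k}3\cdot(2m)^{\ell-1}\le 6\cdot(2m)^{\cs}.
\]
We list all sketches $\pi$ and replace the sequences $\old(\pi)$ and $\join(\pi)$ by table indices, using one radix sort.
This takes time $\bigO{k\cdot(N+m)}$.
The graph $G$ has $\bigO{t\cdot N}$ nodes and edges, and we find a shortest path in linear time by going through the layers in order.
By Lemma~\ref{Lemma:Path}, this decides $\BCS$.
What is left are the $t\cdot N$ tests of the form $\new(\pi)\in\IF(A_i)$.

For finite-state threads, let $B_i$ be the NFA over $Q\times Q$ that has the states of $A_i$, including the initial and the final one.
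It has a transition from $p$ to $p'$ labeled $(q,q')$ if some word leads $A_i$ from $p$ to $p'$ and $M$ from $q$ to $q'$.
A run of $B_i$ is a run of $A_i$ on the word of a filling, observed between the components of the filling.
Hence $L(B_i)=\IF(A_i)$.
The transitions of $B_i$ are the transitive and reflexive closure of the product graph of $A_i$ and $M$, which is computable in time $\bigO{m^3\cdot b^3}$.
Afterwards, each test runs $B_i$ on at most $k$ letters and takes time $\bigO{k\cdot b^2}$.
This gives the first bound.

For general threads, note that Lemma~\ref{Lemma:Path} only refers to the languages $L(A_i)$.
A sequence $(s_1,s_1')\dots(s_n,s_n')$ is in $\IF(A_i)$ if and only if $L(A_i)$ intersects $L(M(s_1,s_1'))\dots L(M(s_n,s_n'))$.
This concatenation is accepted by an NFA with $\bigO{k\cdot m}$ states, so each test takes polynomial time.
\end{proof}

\section{Finite-State Threads}
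\label{Section:Finite}

When the threads are finite automata, we can afford to store the state of the current thread.
This has two consequences.

\paragraph*{Upper Bound for Bounded Context Switching.}
We no longer need to insert all contexts of a thread in one step, and this saves the factor $2^{\cs}$.

\begin{theorem}\label{Theorem:Finite}
$\BCS$ can be solved in time $\bigO{m^{\cs}\cdot t\cdot k^2\cdot b^2+t\cdot m^3\cdot b^3}$.
\end{theorem}

Call a sketch \emph{thin} if it has exactly one new pair.
On both sides of this pair, the colors $\old$ and $\gap$ have to alternate.
So there are at most $4\ell$ colorings of length $\ell$.
Since $m\ge2$, the number of thin sketches is at most $\sum_{\ell=1}^k4\ell\cdot m^{\ell-1}\le 8k\cdot m^{\cs}$.

The contexts of a thread must be inserted from left to right, which we enforce with a pointer.
For a thin sketch $\pi$, let $h(\pi)$ be the number of old pairs to the left of the new pair.
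Let $h'(\pi)$ be such that the new pair lies in the $h'(\pi)$-th block.
We define a graph $G'$ with nodes $(i,\sigma)$ for $i\in[0..t]$, and $(i,\sigma,h,p)$ for $i\in[1..t]$, $h\in[0..k]$, and $p\in P_i$.
Here, $\sigma$ ranges over the sequences $\old(\pi)$ and $\join(\pi)$ of thin sketches.
For each $i\in[1..t]$, there are the following edges.
\begin{itemize}
\item \emph{Skip:} $(i-1,\sigma)\to(i,\sigma)$, of weight $0$.
\item \emph{Start:} $(i-1,\sigma)\to(i,\sigma,0,p_i^0)$, of weight $0$.
\item \emph{Insert:} $(i,\old(\pi),h,p)\to(i,\join(\pi),h'(\pi),p')$, of weight $1$, whenever $\pi$ is thin, $h\le h(\pi)$, and $B_i$ has a transition from $p$ to $p'$ labeled by the new pair of $\pi$.
\item \emph{Finish:} $(i,\sigma,h,p_i^f)\to(i,\sigma)$, of weight $0$.
\end{itemize}

\begin{lemma}\label{Lemma:ThinPath}
There is a word $u\in L(S)$ with $\|u\|\le k$ if and only if $G'$ has a path of weight at most $k$ from $(0,\varepsilon)$ to $(t,(q_0,q_f))$.
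\end{lemma}

The proof follows that of Lemma~\ref{Lemma:Path} and is given in Appendix~\ref{Appendix:Finite}.
The graph $G'$ has $\bigO{m^{\cs}\cdot t\cdot k^2\cdot b^2}$ nodes and edges.
Once the $B_i$ are known, it can be built within the same bound, with the sequences indexed as before.
As all weights are $0$ or $1$, breadth-first search with a double-ended queue finds a shortest path in linear time.
This proves Theorem~\ref{Theorem:Finite}.

\paragraph*{Upper Bound for Shuffle Membership.}
The intermediate problem of~\cite{CKKMS17} is of independent interest, and it does not need convolution either.
For a word $w=w_1\dots w_k$ and a set $U\subseteq[1..k]$, let $w[U]$ be the subword at the positions in $U$.

\problembox{\emph{Shuffle Membership} ($\SM$)}
{NFAs $B_1,\dots,B_t$ with at most $b$ states each, and a word $w$ of length $k$.}
{Is $[1..k]$ a disjoint union of sets $U_1,\dots,U_t$ with $w[U_i]\in L(B_i)\cup\{\varepsilon\}$?}

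\begin{proposition}\label{Proposition:Shuffle}
$\SM$ can be solved in time $\bigO{2^k\cdot t\cdot k\cdot b^2}$.
\end{proposition}

Each automaton in turn passes over $w$ and takes some of the positions that are still free.
This is dynamic programming over subsets in the style of Held and Karp~\cite{HK62}, carried out one position at a time as in the method of Yates~\cite{Yates37}.
The details are in Appendix~\ref{Appendix:Finite}.

\section{Discussion}
\label{Section:Discussion}

The upper bound for $\BCS$ follows from an elementary count.
Merging contexts does have a price in space.
Our graphs have tables that grow with $m^{\cs}$, whereas the algorithm of~\cite{CKKMS17} treats the sequences of memory states independently and reuses $\bigOS{2^{\cs}}$ space.
For finite-state threads, one can keep this advantage and still avoid convolution by calling Proposition~\ref{Proposition:Shuffle} inside their enumeration.

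We have not addressed the lower bounds or the local parameterization of~\cite{CKKMS17}, and we make no claim of optimality.
Their lower bound on the running time for $\BCS$ assumes the exponential time hypothesis, for which refutations were announced in 2026; see~\cite{MIT26} for an account.
We leave open whether the bound $\bigOS{m^{\cs}}$ can also be achieved for pushdown threads.

\appendix

\section{Proofs for Section~\ref{Section:Finite}}
\label{Appendix:Finite}

\begin{proof}[Proof of Lemma~\ref{Lemma:ThinPath}]
Let $u=u_1\dots u_n$ and $\rho$ be as in the proof of Lemma~\ref{Lemma:Path}, and fix an accepting run of each participating thread on its letters in $u$.
For $X\subseteq[1..n]$, obtain $\sigma_X$ from $\rho$ by summarizing each maximal interval of positions in $X$ and deleting the pairs outside $X$.
We go through the threads in increasing order.
For a thread that does not participate, we take the skip edge.
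For a participating thread $A_i$, we take the start edge and then insert its contexts from left to right.

Let $u_j$ be the next context to insert, and let $X$ be the set of positions inserted so far, for this and all earlier threads.
We maintain that the path is at the node $(i,\sigma_X,h,p)$, where $p$ is the state of $A_i$ before $u_j$.
The pointer $h$ is $0$ if $u_j$ is the first context of $A_i$.
Otherwise, the previous context of $A_i$ lies in the $h$-th maximal interval of $X$.
Color the positions in $X$ with $\old$, position $j$ with $\new$, and the rest with $\gap$.
Summarizing each maximal infix of one color yields a thin sketch $\pi$ with $\old(\pi)=\sigma_X$ and $\join(\pi)=\sigma_{X\cup\{j\}}$.
The previous context of $A_i$, if there is one, lies to the left of $j$.
As $j\notin X$, so does its whole interval.
Hence $h\le h(\pi)$.
Let $p'$ be the state of $A_i$ after $u_j$.
The word $u_j$ witnesses a transition of $B_i$ from $p$ to $p'$ labeled $(r_{j-1},r_j)$.
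So an insert edge leads to $(i,\sigma_{X\cup\{j\}},h'(\pi),p')$.
Position $j$ lies in the $h'(\pi)$-th maximal interval of $X\cup\{j\}$, as required for the next context.
After the last context of $A_i$, we take the finish edge.
The resulting path starts in $(0,\sigma_\emptyset)=(0,\varepsilon)$, ends in $(t,\sigma_{[1..n]})=(t,(q_0,q_f))$, and has weight $n\le k$.

For the converse, consider a path of weight $d$ that starts in $(0,\varepsilon)$.
We prove two claims by induction on its length.
\begin{enumerate}
\item If it ends in $(i,\sigma)$, then $\sigma$ has a filling of cost at most $d$ whose word is in $L_i$.
\item If it ends in $(i,\sigma,h,p)$, then $\sigma$ has a filling of cost at most $d$ whose word interleaves a word from $L_{i-1}$ with a word $x$ that leads $A_i$ from $p_i^0$ to $p$.
Moreover, all letters of $x$ lie in the first $h$ components of the filling.
\end{enumerate}
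For the empty path, take the empty filling.
Skip, start, and finish edges keep the filling, with $x=\varepsilon$ after a start edge.
Consider an insert edge from $(i,\old(\pi),h,p)$ to $(i,\join(\pi),h'(\pi),p')$, and let $(q,q')$ be the new pair of $\pi$.
Some word $y$ leads $A_i$ from $p$ to $p'$ and $M$ from $q$ to $q'$.
Assign $y$ to the new pair, assign the components of the given filling to the old pairs, and concatenate within each block.
This yields a filling of $\join(\pi)$, and the cost grows by at most $1$.
Since $h\le h(\pi)$, all letters of $x$ precede $y$.
So the letters of $A_i$ now form the word $xy$, which leads from $p_i^0$ to $p'$, and they lie in the first $h'(\pi)$ components.
The order of the other letters is unchanged.
This completes the induction.
The first claim, applied to $(t,(q_0,q_f))$, provides a word $u\in L(S)$ with $\|u\|\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:Shuffle}]
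Let $F_i$ be the family of all disjoint unions of sets $U_1,\dots,U_i\subseteq[1..k]$ with $w[U_l]\in L(B_l)\cup\{\varepsilon\}$ for all $l\le i$.
Then $F_0=\{\emptyset\}$, and we have to decide whether $[1..k]\in F_t$.
To compute $F_i$ from $F_{i-1}$, let $p^0$ be the initial state of $B_i$.
Set $T_0=F_{i-1}\times\{p^0\}$ and, for $j\in[1..k]$,
\[
  T_j=T_{j-1}\cup\{(X\cup\{j\},p')\mid (X,p)\in T_{j-1},\ j\notin X,\ p\xrightarrow{w_j}p'\text{ in }B_i\}.
\]
By induction on $j$, we have $(X,p)\in T_j$ if and only if $X$ is the disjoint union of a set from $F_{i-1}$ and a set $U\subseteq[1..j]$ such that $w[U]$ leads $B_i$ from $p^0$ to $p$.
Indeed, the two parts of the recurrence are the cases $j\notin U$ and $j\in U$.
Hence $F_i$ consists of $F_{i-1}$ and all $X$ such that $(X,p)\in T_k$ for a final state $p$.
We store the sets as Boolean tables.
Each of the $t\cdot k$ applications of the recurrence then takes time $\bigO{2^k\cdot b^2}$, and $\bigO{2^k\cdot b}$ table entries suffice at any moment.
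\end{proof}

\end{document}
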